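# Torsion in linearized Legendrian contact homology from a single triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipshitz and Ng proved that one Legendrian knot in $\mathbb R^3$ can have, for every $n\ge2$, an integer augmentation whose linearized contact homology has a $\mathbb Z/n$ summand. We prove this without computing the Chekanov–Eliashberg DGA of the knot. A cancellation lemma shows that full twists can be inserted into a front without disturbing an augmentation. We apply it three times to an unknot, with coefficients in $\mathbb Z[q]/(nq,q^2)$, and count one triangle. The same lemma realizes every finitely generated abelian group in every degree other than $0$ and $1$.

## 1. Introduction

The main result of Lipshitz and Ng is the following.

**Theorem** ([LN, Proposition 1.1]). *There are Legendrian knots $\Lambda$ in standard contact $\mathbb R^3$ such that, for every $n\ge2$, there is an augmentation $\varepsilon_n\colon\mathcal A_\Lambda\to\mathbb Z$ for which $\mathrm{LCH}^{\varepsilon_n}_*(\Lambda)$ has a $\mathbb Z/n$ summand.*

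### Previous proofs

I know of two proofs.

* Lipshitz and Ng compute the DGA of a Legendrian $m(8_{21})$, which has 11 generators and 16 signed disks. They solve the augmentation equations, linearize, and take homology. A second computation, together with connected sums, realizes every finitely generated abelian group in every degree other than $0,1$ [LN, Proposition 1.2]. They also sketch a general clasp construction [LN, §2.3.3]. Its input includes an augmentation that already takes the value $n$, and a hypothesis on a linearized differential.
* Bourgeois and Connolly [BC] solve the augmentation equations of the trefoil, interlace the trefoil with an unknot, and join the components by a connected sum whose effect on homology they analyse separately. They obtain more: all possible graded groups $\mathrm{LCH}^\varepsilon_*$, up to a free summand in degree $0$.

Both proofs solve the augmentation equations of a nontrivial knot. Both then compute a linearized complex to see that the torsion survives.

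### What is new

We replace both steps by one local lemma, and obtain the theorem in a local form. Write $\sigma_i$ for a crossing between the strands in positions $i$ and $i+1$, counted from the top. Words are read from left to right, and $\mu$ is the Maslov potential.

**Theorem A.** *Take a simple front of any Legendrian knot that has an augmentation over $\mathbb Z$. Suppose that three left cusps lie consecutively on a vertical line. Number their strands $1,\dots,6$, and suppose that $\mu(2)=\mu(3)$. Immediately to the right of these cusps, insert*
$$T=\sigma_2\,\sigma_4\,\sigma_3^2\,\sigma_4^3\,\sigma_2^3 .$$
*The result is a knot $\Lambda$. For every $n\ge2$, it has an augmentation $\varepsilon_n$ such that $\mathbb Z/n$ is a direct summand of $\mathrm{LCH}^{\varepsilon_n}_k(\Lambda)$, where $k=\mu(4)-\mu(5)$.*

The six-strand plat closure of $\sigma_2\sigma_4$ is the standard unknot and satisfies the hypotheses. So Theorem A contains the Lipshitz–Ng theorem.

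The proof, in Section 3, counts one disk of $\Lambda$. It determines no signs, does not compute the differential of any right cusp of $\Lambda$, and computes no homology group. Its only input is the combinatorial definition of the DGA.

Section 4 uses the same lemma to reprove [LN, Proposition 1.2], with no connected sum formula.

**Theorem B.** *For every integer $d\ne0,1$ and every $s\ge1$, there is a Legendrian knot $\Lambda$ such that every abelian group generated by $s$ elements is isomorphic to $\mathrm{LCH}^\varepsilon_d(\Lambda)$ for some augmentation $\varepsilon$ over $\mathbb Z$.*

We do not revisit the application to Lagrangian fillings in [LN] or the finer results of [BC].

**Credit.** Producing torsion from a triangle $\partial v=\pm xy$ with $\varepsilon(x)=n$ is the idea of Lipshitz and Ng. They also use tangent spaces to the augmentation variety as motivation [LN, §2.2.2], and our square-zero ring is an integral version of that viewpoint. The cancellation in our lemma is familiar from path matrices [K] and from cancelling handleslides [HR]. The new step is to use this cancellation to construct, at once, the augmentation and the projection onto $\mathbb Z/n$.

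## 2. Conventions

We use the DGA of [Ch, ENS] in the form given for simple fronts in [Ng, §§2.2–2.3], with the base point at a right cusp as in [LN, §2.1].

A front is *simple* if all its right cusps lie on one vertical line. Our fronts carry an integer Maslov potential $\mu$. It is constant between cusps, and at each cusp it is larger by $1$ on the upper branch.

The algebra $\mathcal A_\Lambda$ is freely generated over $\mathbb Z$ by an invertible element $t$ of degree $0$ and by the crossings and right cusps, which we call the *generators*. A right cusp has degree $1$. A crossing has degree $\mu(\text{upper left branch})-\mu(\text{lower left branch})$.

A *disk* of a generator $g$ is bounded by two paths in the front, an upper and a lower one, subject to these rules.

* The paths leave $g$ along its two left branches and travel leftwards. They stay disjoint until they end at a common left cusp, the upper path on its upper branch and the lower path on its lower branch.
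* At a crossing, a path goes straight or *turns*. The upper path may turn only from the lower right branch to the lower left branch. The lower path may turn only from the upper right branch to the upper left branch.

The *word* of a disk is the product, in counterclockwise order, of the crossings at which it turns. Each turn carries a sign that depends only on the degree of the crossing and on which path turns. The differential $\partial g$ is the sum of the words of the disks of $g$. For a right cusp one adds $1$, or $t$ if the cusp carries the base point.

For a commutative ring $R$, an *$R$-point* is a unital ring homomorphism $\rho\colon\mathcal A_\Lambda\to R$ with $\rho(\partial g)=0$ for every generator $g$. The *weight* of a disk is $\rho$ of its word. An *augmentation* is a $\mathbb Z$-point that vanishes on the generators of nonzero degree.

Given an augmentation $\varepsilon$, let $V$ be the free abelian group on the generators. In $\partial g$, replace $t$ by $\varepsilon(t)$ and each generator $h$ by $\varepsilon(h)+h$. The linear part of the result is $\partial^\varepsilon g$, and
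$$\mathrm{LCH}^\varepsilon_*(\Lambda)=H_*(V,\partial^\varepsilon).$$

**The unknot.** Let $U_m$ be the plat closure of $\sigma_2\sigma_4\cdots\sigma_{2m-2}$ on $2m$ strands. Its crossings $c_1,\dots,c_{m-1}$ have degree $0$. It is the standard unknot after $m-1$ Reidemeister I moves, so it has an augmentation. This can also be seen directly. The crossings have no disks, and each right cusp has one. The resulting equations
$$t\pm c_1=0,\qquad 1\pm c_{j-1}c_j=0\quad(1<j<m),\qquad 1\pm c_{m-1}=0$$
are solved from last to first with values $\pm1$.

## 3. The proof

Choose two adjacent strands of a simple front $\Lambda$, in a thin vertical strip free of crossings and cusps. Insert $m$ full twists, that is, $2m$ consecutive crossings
$$a_1,b_1,\dots,a_m,b_m,$$
listed from left to right. The new front $\Lambda'$ is again a knot, with the same Maslov potential. Its differential $\partial'$ sends $a_1$ to an expression in the old generators.

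**Twist Lemma.** *Let $\rho$ be an $R$-point of $\Lambda$ with $\rho(\partial'a_1)=0$. Let $r_1,\dots,r_m\in R$ have sum $0$. Then setting $\rho(a_i)=r_i$ and $\rho(b_i)=0$ extends $\rho$ to an $R$-point of $\Lambda'$.*

*Proof.* A new crossing other than $a_1$ has no disks, because its two paths would collide at the preceding crossing. It remains to show that $\rho(\partial'g)=\rho(\partial g)$ for each old generator $g$. Disks of $\Lambda'$ that do not turn in the twist are disks of $\Lambda$, with the same words. So we need only account for the disks gained and the disks lost.

*Disks gained.* These turn in the twist. Only one of the two paths can enter the twist, since otherwise they collide. A turn at some $b_i$ gives weight $0$, so we discard such disks.

At all the $a_i$ the two strands cross in the same way. Hence the path can turn there only from one particular strand onto the other, and so it turns exactly once. It may do so at any of the $a_i$, with the same sign and with no change outside the strip. The remaining disks therefore come in groups of $m$, and the total weight of each group is a multiple of $r_1+\dots+r_m=0$.

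*Disks lost.* These are the disks of $\Lambda$ whose two paths run along the two chosen strands. Cut such a disk at the strip. For a fixed right piece, the possible left pieces are exactly the disks of $a_1$. So the total weight lost is a multiple of $\rho(\partial'a_1)=0$. ∎

We need only two cases: two crossings with values $(0,0)$, and four crossings with values $(r,0,-r,0)$.

**Proof of Theorem A.** Call the first three crossings of $T$, in order, $x$, $y$ and $v$. Then
$$\partial x=0,\qquad \partial y=0,\qquad \partial v=\pm xy. \tag{1}$$
Indeed, the two paths leaving $x$ run directly into different left cusps, and so do the two paths leaving $y$. The paths leaving $v$ reach a common left cusp exactly when the upper one turns at $x$ and the lower one turns at $y$. These formulas do not depend on anything to the right of the crossing in question.

Let
$$R=\mathbb Z[q]/(nq,\;q^2)=\mathbb Z\oplus(\mathbb Z/n)\,q,$$
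and regard the augmentation of the original knot as an $R$-point. Build $T$ by three insertions:

1. Insert $\sigma_2^4$, with values $(n,0,-n,0)$. Its first crossing is $x$.
2. Just after $x$, insert $\sigma_4^4$, with values $(q,0,-q,0)$. Its first crossing is $y$.
3. Just after $y$, insert $\sigma_3^2$, with values $(0,0)$. Its first crossing is $v$.

The Twist Lemma applies each time by (1). At the third step, this is because $\rho(xy)=nq=0$. We obtain a knot $\Lambda$, independent of $n$, and an $R$-point $\rho$ of $\Lambda$.

```
 /-------------------------------------------------\
<                                                   >
 \---\ /---------------\ /---\ /---\ /-------\ /---/
      n                 0    -n     0         *
 /---/ \---\ /---\ /---/ \---/ \---/ \-------/ \---\
<           0     0                                 >
 \---\ /---/ \---/ \---\ /---\ /---\ /-------\ /---/
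      q                 0    -q     0         *
 /---/ \---------------/ \---/ \---/ \-------/ \---\
<                                                   >
 \-------------------------------------------------/
```

*Figure. The knot obtained from $U_3$, with commuting crossings aligned. Each new crossing is marked with its value under $\rho$, and stars mark the crossings of $U_3$. The triangle in (1) is the region just inside the middle left cusp.*

For each generator $g$, write
$$\rho(g)=\varepsilon(g)+\varphi(g)\,q,\qquad \varepsilon(g)\in\mathbb Z,\quad \varphi(g)\in\mathbb Z/n .$$
The reduction $\varepsilon=\varepsilon_n$ of $\rho$ modulo $q$ is a $\mathbb Z$-point. The only new crossings on which it is nonzero have degree $\mu(2)-\mu(3)=0$, so it is an augmentation.

Extend $\varphi$ linearly to $V$. Since $q^2=0$ and $\rho(t)=\varepsilon(t)$,
$$0=\rho(\partial g)=\varepsilon(\partial g)+\varphi(\partial^\varepsilon g)\,q .$$
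Thus $\varphi$ vanishes on boundaries, and it induces a homomorphism $\mathrm{LCH}^\varepsilon_k(\Lambda)\to\mathbb Z/n$.

The crossing $y$ has degree $k$, and (1) gives $\partial^\varepsilon y=0$ and $\partial^\varepsilon v=\pm ny$. So $1\mapsto[y]$ defines a homomorphism $\mathbb Z/n\to\mathrm{LCH}^\varepsilon_k(\Lambda)$. Since $\varphi(y)=1$, the composite
$$\mathbb Z/n\longrightarrow \mathrm{LCH}^\varepsilon_k(\Lambda)\xrightarrow{\ \varphi\ }\mathbb Z/n$$
is the identity. Hence $\mathbb Z/n$ is a direct summand. ∎

Taking the original knot to be $U_3$ proves the Lipshitz–Ng theorem.

## 4. Prescribing the whole group

**Proof of Theorem B.** Put $k=d$ if $d\ge2$, and $k=-d-1$ if $d\le-1$. In both cases $k\ge0$. Write the given group as $\bigoplus_{i=1}^s\mathbb Z/n_i$ with $n_i\ge0$, where $\mathbb Z/0=\mathbb Z$.

Divide the left cusps of $U_{s(k+3)}$ into $s$ consecutive blocks of $k+3$. In each block, pull the first, second and last cusps leftwards onto a common vertical line. This creates no crossings. Just to the right of that line, each block has six adjacent strands. Up to a common constant, their Maslov potentials are
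$$0,\quad -1,\quad -1,\quad -2,\quad -k-2,\quad -k-3 .$$

In block $i$, make the three insertions of Section 3, now over $\mathbb Z$ and with $n=n_i$. Make one change: at the second step insert only $\sigma_4^2$, with values $(0,0)$. By (1) and the Twist Lemma, this gives a knot $\Lambda$, independent of the $n_i$, with an augmentation $\varepsilon$.

The word inserted in block $i$ is $\sigma_2\sigma_4\sigma_3\sigma_3\sigma_4\sigma_2^3$. Call its first five crossings $x_i,y_i,v_i,w_i,z_i$. Then
$$|y_i|=k,\qquad |v_i|=k+1,\qquad |w_i|=-k-1,\qquad |z_i|=-k .$$
All other crossings have degree $0$, and the right cusps have degree $1$.

*Case $d\ge2$.* The generators of degree $d$ are the $y_i$, and those of degree $d+1$ are the $v_i$. By (1), $\partial^\varepsilon y_i=0$ and $\partial^\varepsilon v_i=\pm n_iy_i$. Hence $\mathrm{LCH}^\varepsilon_d(\Lambda)\cong\bigoplus_i\mathbb Z/n_i$.

*Case $d\le-1$.* The generators of degree $d$ are the $w_i$, and no generator has lower degree. Consider a disk that contributes a multiple of $w_i$ to $\partial^\varepsilon$. It turns at $w_i$. It does not turn at $v_i$ or $y_i$, because $\varepsilon$ vanishes there.

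If its lower path turned at $w_i$, that path would continue straight through $v_i$ and $y_i$ to position $5$. This is the upper branch of a left cusp, which is impossible.

So the upper path turns at $w_i$. It passes through $v_i$ to position $3$, and it must turn at $x_i$ in order to end on an upper branch. The disk therefore ends at the middle cusp. Followed rightwards from that cusp, the lower path passes through $y_i$ and meets the upper path at $z_i$.

Thus there is exactly one such disk. It is a disk of $z_i$, with word $\pm w_ix_i$. The boundaries in degree $d$ are therefore spanned by the elements $n_iw_i$, and again $\mathrm{LCH}^\varepsilon_d(\Lambda)\cong\bigoplus_i\mathbb Z/n_i$. ∎
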